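\documentclass[11pt,leqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pitilde}{\widetilde{\pi}}

\title{Universal Quantum Homomorphisms and Slice Maps}
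\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\neq\C$ and $B$ be unital C*-algebras. A theorem of Fima, Mandal and Patri states that, for separable $A$, a universal unital $*$-homomorphism $\rho:A\to B\ot\U$ exists exactly when $B$ is finite dimensional. We give a short proof, which needs no separability: the slices of a single element $\rho(a)$ define a compact operator from $\U^*$ onto $B$. We then allow $\U$ to be a locally C*-algebra and show that existence becomes equivalent to the slice map property of $B$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the existence of universal quantum homomorphisms. Let $A$ and $B$ be unital C*-algebras. In the terminology of \cite{FMP24}, a unital $*$-homomorphism $\pi:A\to B\ot C$, with $C$ a unital C*-algebra, is a \textit{quantum homomorphism} from $A$ to $B$. One of them, $\rho:A\to B\ot\U$, is \textit{universal} if every such $\pi$ can be written $\pi=(\id\ot\pitilde)\rho$ for exactly one unital $*$-homomorphism $\pitilde:\U\to C$. The pair $(A,B)$ is \textit{matched} when a universal $\rho$ exists.

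Existence for finite dimensional $B$ has long been known. It appears, in various degrees of generality, in the work of Woronowicz \cite{Wo80}, Brown \cite{Br81}, Phillips \cite{Ph88b} and So{\l}tan \cite{So09}. In the other direction, the failure of existence for $(\C^2,C^*(\Z))$ is credited to Phillips in \cite{FMP24}, and the case $B=C(\N\cup\{\infty\})$ was considered by Kang (see the introduction of \cite{ST18}). The general statement is due to Fima, Mandal and Patri \cite[Theorem 4.3]{FMP24}, for separable $A$.

In the second section, we prove their theorem for arbitrary $A$.

\begin{theoremA}\label{ThmA}
Let $A$ and $B$ be unital C*-algebras with $\dim(A)\geq 2$. Then $B$ is finite dimensional if and only if $(A,B)$ is matched.
\end{theoremA}

The only earlier proof we know is that of \cite{FMP24}. It chooses an infinite dimensional abelian subalgebra of $B$, extends its characters through the biduals, and applies Urysohn's lemma to a special path of unitaries. The path is built in two different ways, according to whether $A$ has a non-trivial projection. We keep two ideas from that proof: conjugating a fixed representation of $A$ by unitaries of $B\ot\Lcal(H)$, and approximating $\rho(a)$ by finite sums of elementary tensors. The new point is that one explicit formula exhibits \textit{every} unitary of $B$ as a slice of the same element $\rho(a)$. The theorem then comes down to the fact that a compact operator cannot map onto an infinite dimensional Banach space, and none of the above constructions is needed.

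The third section is a complement, not used for Theorem \ref{ThmA}. According to \cite[Theorem 4.19]{FMP24}, a universal quantum homomorphism always exists among locally separable locally C*-algebras. Our formula shows that this requires a hypothesis on $B$, and identifies it.

\begin{theoremA}\label{ThmB}
Let $A$ and $B$ be unital C*-algebras, with $A$ separable and $\dim(A)\geq 2$. A universal quantum homomorphism from $A$ to $B$ exists among locally separable unital locally C*-algebras if and only if $B$ has the slice map property. In particular, it exists when $B$ is nuclear and does not exist when $B=C^*(\F_2)$.
\end{theoremA}

\subsection{Notations}
C*-algebras are unital and non-zero, subalgebras contain the unit, and \textit{morphism} means unital $*$-homomorphism. We write $\odot$ for the algebraic tensor product, $\ot$ for the minimal one, and $\Lcal(H)$ for the bounded operators on $H$. For $\varphi\in C^*$, the slice map $\id\ot\varphi:B\ot C\to B$ has norm at most $\Vert\varphi\Vert$, and likewise on the other side. The \textit{coefficients} of $\pi:A\to B\ot C$ are the elements $(\beta\ot\id)\pi(x)$, for $\beta\in B^*$ and $x\in A$.

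\section{Matched pairs}

The two implications of Theorem \ref{ThmA} are Proposition \ref{PropFinite} and Theorem \ref{ThmInfinite} below.

\subsection{The finite dimensional case}

For completeness we give the known construction by generators and relations (compare \cite[Theorem 3.3]{So09}).

\begin{proposition}\label{PropFinite}
If $B$ is finite dimensional, then $(A,B)$ is matched for every $A$.
\end{proposition}

\begin{proof}
Let $(b_k)$ be a basis of $B$ and $(\beta_k)$ the dual basis. Any map $\pi:A\to B\ot C$ has the form $\pi(x)=\sum_kb_k\ot\pi_k(x)$. It is a morphism exactly when the maps $\pi_k$ are linear and
$$\pi_k(1)=\beta_k(1)1,\qquad\pi_k(x^*)=\sum_i\beta_k(b_i^*)\pi_i(x)^*,\qquad\pi_k(xy)=\sum_{i,j}\beta_k(b_ib_j)\pi_i(x)\pi_j(y).$$
Let $\A$ be the unital $*$-algebra generated by symbols $\rho_k(x)$, $x\in A$, subject to linearity in $x$ and to these relations. Morphisms $\A\to C$ then correspond bijectively to quantum homomorphisms $\pi:A\to B\ot C$. There is at least one, namely $x\mapsto 1\ot x$ with $C=A$, and each of them sends $\rho_k(x)$ to $(\beta_k\ot\id)\pi(x)$, whose norm is at most $\Vert\beta_k\Vert\Vert x\Vert$. So $\A$ has an enveloping C*-algebra $\U$, and $\rho(x):=\sum_kb_k\ot\rho_k(x)\in B\ot\U$ is universal.
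\end{proof}

\subsection{The converse}

\begin{lemma}\label{LemUnitary}
Suppose that $\dim(A)\geq 2$. There are a C*-algebra $D$, an element $a\in A$ and a functional $\omega\in D^*$ with the following property: for every C*-algebra $B$ and every unitary $u\in B$, some morphism $\pi_u:A\to B\ot D$ satisfies $(\id\ot\omega)\pi_u(a)=u$.
\end{lemma}

\begin{proof}
View $A\subset\Lcal(H)$ and take $a\in A\setminus\C1$. There is $\xi\in H$ with $a\xi\notin\C\xi$, hence there is $\eta\perp\xi$ with $\langle a\xi,\eta\rangle=1$. Let $p$ be the projection onto $\C\eta$, and put $q:=1-p$, $D:=C^*(A,p)$ and $\omega:=\langle\,\cdot\,\xi,\eta\rangle$. The element $w:=u\ot p+1\ot q$ of $B\ot D$ is unitary, so $\pi_u(x):=w(1\ot x)w^*$ is a morphism. Explicitly,
\begin{equation}\label{EqPi}
\pi_u(x)=1\ot(pxp+qxq)+u\ot pxq+u^*\ot qxp.
\end{equation}
Since $p\xi=0$ and $q\eta=0$, the functional $\omega$ vanishes on $pap$, $qaq$ and $qap$, while $\omega(paq)=1$.
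\end{proof}

\begin{theorem}\label{ThmInfinite}
If $\dim(A)\geq 2$ and $(A,B)$ is matched, then $B$ is finite dimensional.
\end{theorem}

\begin{proof}
Let $\rho:A\to B\ot\U$ be universal, take $D,a,\omega$ from Lemma \ref{LemUnitary}, and consider the linear map
$$T:\U^*\to B,\qquad T(\varphi):=(\id\ot\varphi)\rho(a).$$
It is compact. Indeed, for $X\in B\odot\U$ the operator $\varphi\mapsto(\id\ot\varphi)(X)$ has finite rank, and its distance to $T$ is at most $\Vert\rho(a)-X\Vert$.

It is also surjective. Indeed, the unitaries span $B$ and, for a unitary $u\in B$, writing $\pi_u=(\id\ot\pitilde_u)\rho$ gives $T(\omega\circ\pitilde_u)=(\id\ot\omega)\pi_u(a)=u$.

By the open mapping theorem, the image of the unit ball under $T$ is a relatively compact neighbourhood of $0$ in $B$. By Riesz's theorem, $B$ is finite dimensional.
\end{proof}

This completes the proof of Theorem \ref{ThmA}.

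\begin{remark}
The proof of Theorem \ref{ThmInfinite} tests $\rho$ on the single algebra $D$ and does not use the uniqueness of $\pitilde$. If $A$ is separable, then so are $D$ and the algebra $\U$ of Proposition \ref{PropFinite}. Hence Theorem \ref{ThmA} also holds under the convention of \cite{FMP24} that all C*-algebras are separable.
\end{remark}

\begin{remark}
The passage through biduals in \cite{FMP24} relies on Lemma 4.1 there, which says that the inclusion $X^*\subset X^{***}$ is weak*-weak* continuous on the unit ball of $X^*$, for any Banach space $X$. This fails for $X=c_0$: the basis vectors of $\ell^1$ tend to $0$ weak*, but all take the value $1$ at $(1,1,\dots)\in\ell^\infty$. That step can be repaired by extending characters with the Hahn--Banach theorem and passing to a subnet. It has no counterpart in the proof above.
\end{remark}

\section{Locally matched pairs}

In this section we prove Theorem \ref{ThmB}. Throughout, $A$ and $B$ are C*-algebras and $A$ is separable.

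\subsection{Preliminaries}

A \textit{locally C*-algebra} $\V$ is a projective limit $\varprojlim\V_s$ of C*-algebras, and one may always arrange that the maps $\V\to\V_s$ have dense range \cite[Section 1]{Ph88a}. Every continuous C*-seminorm on $\V$ is dominated by the norm of some $\V_s$, and $\V$ is \textit{locally separable} when the $\V_s$ are separable. The algebra $B\ot\V$ is the completion of $B\odot\V$ for the seminorms coming from the algebras $B\ot\V_s$. As $B\odot\V$ has dense image in each of them, $B\ot\V=\varprojlim B\ot\V_s$. Morphisms are now required to be continuous. We call $(A,B)$ \textit{locally matched} if the universal problem of the introduction has a solution when $\U$ and $C$ range over locally separable locally C*-algebras.

The next definition is Wassermann's property S \cite{Wa76a}, restricted to separable unital inclusions.

\begin{definition}
For an inclusion of C*-algebras $C_0\subset C$, set
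$$\mathcal{F}(C_0,C):=\{X\in B\ot C\,:\,(\beta\ot\id)(X)\in C_0\text{ for all }\beta\in B^*\}.$$
We say that $B$ has the \textit{slice map property} if $\mathcal{F}(C_0,C)=B\ot C_0$ whenever $C$ is separable.
\end{definition}

\begin{example}\label{ExSlice}
Both of the following facts go back to Wassermann.
\begin{enumerate}
\item A nuclear $B$ has the slice map property. Take finite rank completely positive contractions $\Phi_i:B\to B$ converging pointwise to $\id$. For $X\in\mathcal{F}(C_0,C)$, the elements $(\Phi_i\ot\id)(X)$ lie in $B\odot C_0$ and converge to $X$.
\item The full group C*-algebra $B=C^*(\F_2)$ does not. Let $C=B$ and let $J$ be the kernel of the regular representation $\lambda:C\to C^*_r(\F_2)$. By \cite{Wa76b} (see also \cite[Section 3.7]{BO08}), there is $X\in B\ot C$ with $(\id\ot\lambda)(X)=0$ and $X\notin B\ot J$. Its slices lie in $J$, so $X\in\mathcal{F}(C_0,C)$ for $C_0:=J+\C1$. But $X\notin B\ot C_0=B\ot J+B\ot1$, because $\id\ot\lambda$ vanishes on $B\ot J$ and is injective on $B\ot 1$.
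\end{enumerate}
\end{example}

\subsection{The existence criterion}

Theorem \ref{ThmB} follows from Example \ref{ExSlice} and the two propositions below. The first is essentially the construction of \cite[Section 4.4]{FMP24}, with the hypothesis it needs. For the analogous problem with $B$ the algebra of compact operators, first solved by Phillips, see \cite[Section 6]{JJ07}.

\begin{proposition}
If $B$ has the slice map property, then $(A,B)$ is locally matched.
\end{proposition}

\begin{proof}
Choose a set of representatives $\pi_i:A\to B\ot C_i$, $i\in I$, for the isomorphism classes of quantum homomorphisms with $C_i$ a separable C*-algebra. For a non-empty finite set $F\subset I$, let $\pi_F:=(\pi_i)_{i\in F}:A\to B\ot\bigoplus_{i\in F}C_i$ and let $\U_F$ be the C*-algebra generated by its coefficients. The slice map property gives $\pi_F(A)\subset B\ot\U_F$. For $F\subset G$, the coordinate projection maps $\U_G$ onto $\U_F$ and carries $\pi_G$ to $\pi_F$. Put $\U:=\varprojlim\U_F$. The coefficients of the $\pi_F$ define elements of $\U$, which generate a $*$-algebra with dense image in every $\U_F$, hence dense in $\U$. So $\U$ is locally separable, the $\pi_F$ define a morphism $\rho:A\to\varprojlim B\ot\U_F=B\ot\U$, and a morphism $\pitilde$ on $\U$ is determined by $(\id\ot\pitilde)\rho$.

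It remains to factor a morphism $\pi:A\to B\ot\V$ through $\rho$. If $\V$ is a separable C*-algebra, we may assume that $\pi=\pi_i$ and use the map $\U\to\U_{\{i\}}\subset C_i$. If $\V=\varprojlim\V_s$ with $\V_s$ separable, this gives morphisms $\U\to\V_s$. They are compatible by uniqueness, and their limit is the required $\pitilde$.
\end{proof}

For the converse, we detect a subalgebra through the unitaries of its commutant, as in the classical argument that epimorphisms of C*-algebras are surjective (see \cite{Re70} for that result).

\begin{proposition}
If $\dim(A)\geq 2$ and $(A,B)$ is locally matched, then $B$ has the slice map property.
\end{proposition}

\begin{proof}
Let $\rho:A\to B\ot\U$ be universal and let $C_0\subset C$ be separable C*-algebras. View $C\subset\Lcal(K)$ in its universal representation. The $\sigma$-weak topology restricts to the weak topology of $C$, for which $C_0$ is closed, so $C\cap C_0''=C_0$. Since slice maps separate the points of $B\ot\Lcal(K)$, it follows that $\mathcal{F}(C_0,C)$ consists of those $X\in B\ot C$ which commute with $1\ot v$ for every unitary $v\in C_0'$. It is therefore a C*-algebra, and it is enough to show that each of its unitaries $u$ lies in $B\ot C_0$.

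Apply Lemma \ref{LemUnitary} to $u\in B\ot C$, and write $\pi_u=(\id\ot\pitilde_u)\rho$ with $\pitilde_u:\U\to C\ot D$. Let $v\in C_0'$ be a unitary. By \eqref{EqPi}, the range of $\pi_u$ commutes with $1\ot v\ot 1$. So $\pitilde_u$ and $\mathrm{Ad}(v\ot1)\circ\pitilde_u$, viewed as morphisms into the separable C*-algebra $C^*(C,v)\ot D$, both carry $\rho$ to $\pi_u$. By uniqueness they are equal. As $v$ is arbitrary, $(\id\ot\omega)\pitilde_u$ takes its values in $C\cap C_0''=C_0$. Hence the continuous map
$$(\id\ot\id\ot\omega)(\id\ot\pitilde_u):B\ot\U\to B\ot C$$
sends $B\odot\U$ into $B\odot C_0$, and thus $B\ot\U$ into $B\ot C_0$. Its value at $\rho(a)$ is $u$.
\end{proof}

\begin{remark}
The pair $(\C^2,C^*(\F_2))$ is thus a counterexample to Theorems 4.19 and 4.20 of \cite{FMP24} as they are stated. The step that needs the slice map property is in Definition 4.16 there, where a quantum homomorphism is said to take its values in the tensor product of $B$ with the C*-algebra generated by its coefficients.
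\end{remark}

\end{document}
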